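\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Rigidity of area non-increasing maps]{A short proof of the rigidity of area non-increasing maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lee-Tam-Wan: under suitable positivity of curvature, an area non-increasing map between compact manifolds is homotopically trivial unless it is a Riemannian submersion, a local isometry or an isometric immersion. The proof rests on one scalar inequality for the sum of the two largest angles of the graph along the mean curvature flow. Combined with linear parabolic theory, this inequality gives the preservation of the area condition, long-time existence, convergence and rigidity.
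\end{abstract}

\maketitle

\section{Introduction}

A bound on how much a map stretches $k$-dimensional volumes can restrict its homotopy class. We are concerned with $k=2$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the singular values of the differential of a map. The map is \emph{area non-increasing} if $\lambda_1\lambda_2\le1$, and \emph{strictly area decreasing} if $\lambda_1\lambda_2<1$. By flowing the graph by mean curvature, Tsui-Wang \cite{TW} proved that strictly area decreasing maps between unit spheres are homotopically trivial. The curvature assumptions were later relaxed by Lee-Lee \cite{LL}, Savas-Halilaj and Smoczyk \cite{SS}, and Tsai-Tsui-Wang \cite{TTW}. For maps with a stronger contraction property, Lee-Wan \cite{LW} obtained rigidity from the harmonic map heat flow. The borderline case of the area condition was settled by Lee-Tam-Wan \cite[Theorem 1.1]{LTW}, and the purpose of this work is to give a simpler proof of their theorem.

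Compact manifolds are assumed to be connected and without boundary. We write $\kappa_M,\kappa_N$ for lower bounds of the sectional curvatures of $(M,g)$, $(N,h)$, and $\tau_N$ for an upper bound of the sectional curvature of $N$. The smallest eigenvalue of $\Ric^g$ on $M$ is $\Ric^g_{\min}$, and the largest eigenvalue of $\Ric^h$ on $N$ is $\Ric^h_{\max}$.

\begin{thm}[Lee-Tam-Wan]\label{t-main}
Let $(M^m,g)$ and $(N^n,h)$ be compact, with $\ell=\min\{m,n\}\ge3$. Assume one of the following:
\begin{enumerate}
\item[\textbf{(A)}] $\kappa_M+\kappa_N>0$ and
$$\Ric^g_{\min}-\Ric^h_{\max}+(m-\ell)\kappa_M+(n-\ell)\kappa_N\ge0;$$
\item[\textbf{(B)}] $\kappa_M>0$ and $(\ell-1)\tau_N\le\big(2(m-\ell)+\ell-1\big)\kappa_M$.
\end{enumerate}
Then a smooth area non-increasing map $f_0:M\to N$ is homotopically trivial, or else it is a Riemannian submersion (if $m>n$), a local isometry (if $m=n$) or an isometric immersion (if $m<n$).
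\end{thm}

Theorem \ref{t-flow} below gives a more precise statement. The paper \cite{LTW} also contains a result on $1$-isotropic curvature, proved with the Ricci flow, which we do not discuss.

The proof in \cite{LTW} follows a tensor $\Theta$ on two-vectors along the flow. The differential inequality for $\Theta$ has a gradient term which is singular exactly in the borderline case, so the strong maximum principle needs a delicate perturbation. Long-time existence is a separate argument. It combines the inequality for $\log\det\Theta$ from \cite{TTW}, Huisken's monotonicity formula \cite{Hu}, Wang's blow-up analysis \cite{W02} and White's regularity theorem \cite{Wh}.

We use the same flow, but none of these tools. Instead we consider the function
$$\theta=\arctan\lambda_1+\arctan\lambda_2 .$$
The area condition is $\theta\le\pi/2$, and on this closed range $\theta$ is a subsolution of the heat equation, with no gradient term (Lemmas \ref{l-key} and \ref{l-curv}). So the classical strong maximum principle applies, and $\tan\theta$ decays exponentially once $\theta<\pi/2$. In Euclidean space the same inequality holds for the angles measured from any nearby plane. Moving this plane gives a Liouville theorem, and hence long-time existence. Besides short-time existence, we quote only linear theory for scalar parabolic equations: solvability, maximum principles, Schauder estimates and the Harnack inequality.

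Several ideas come from earlier work. The region $\theta<\pi/2$ of the Grassmannian is the convex set of Jost-Xin \cite{JX}, and Wang \cite{W03} explained why its convexity is relevant to the flow. A related convexity of sums of eigenvalue angles in the unitary group is due to Larotonda-Miglioli \cite{LM}. Our barrier, used in the manner of Calabi \cite{Ca}, is modelled on the Lagrangian angle. Moving the center of a convex ball with the help of a Harnack inequality is the method of Hildebrandt-Jost-Widman \cite{HJW}. For Lagrangian flows, regularity was derived from Liouville theorems by Nguyen-Yuan \cite{NY}; see also \cite{TTW2}. The statement of Lemma \ref{l-liouville} appears in Qiu-Xin \cite{QX}, with a different approach which we do not use. The grouping of the curvature terms in Lemma \ref{l-curv} follows \cite{TTW,LTW}.

In Section 2 we derive the inequality for $\theta$ and deduce a criterion for long-time existence. No curvature assumption is needed there. In Section 3 we bring in (A) and (B) and prove Theorem \ref{t-main}.

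\section{Preliminaries: the flow, the angle function and long-time existence}

\subsection{The flow and short-time existence}

The mean curvature flow of the graph of $f:M\to N$, in non-parametric form, is
\begin{equation}\label{e-flow}
\p_tf=\eta^{jk}\nabla_j\nabla_kf,\qquad \eta=g+f^*h .
\end{equation}
Here and below $\nabla$ is induced by the Levi-Civita connections of $g$ and $h$, not of $\eta$. In local coordinates,
\begin{equation}\label{e-local}
\p_tf^\alpha=\eta^{jk}\big(\p_j\p_kf^\alpha-\Gamma^l_{jk}\,\p_lf^\alpha+\widetilde\Gamma^\alpha_{\beta\gamma}(f)\,\p_jf^\beta\p_kf^\gamma\big).
\end{equation}
This is a strictly parabolic quasilinear system with scalar principal part. For compact $M,N$ and smooth $f_0$, it therefore has a smooth solution $f_t=f(\cdot,t)$ on a maximal interval $[0,T)$; see \cite[Chapter 15]{Ta}. Along a solution we put
$$L=\nabla_t-\eta^{jk}\nabla_j\nabla_k .$$

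Inequalities for continuous functions are understood in the viscosity sense, at points after the initial time. That is, $L\rho\le b$ at $p=(x_0,t_0)$ means that $L\varphi(p)\le b$ for every smooth $\varphi$ such that $\varphi(p)=\rho(p)$ and $\varphi\ge\rho$ near $p$ for $t\le t_0$. To verify this, it is enough to find one smooth $\psi\le\rho$ near $p$ with $\psi(p)=\rho(p)$ and $L\psi(p)\le b$, because then $L(\varphi-\psi)(p)\le0$.

The usual comparison principle holds: if $L\rho\le0=L\varphi$ on a compact cylinder and $\rho\le\varphi$ on its parabolic boundary, then $\rho\le\varphi$. Indeed, by the definition, $\rho$ has no first point of contact with $\varphi+\varepsilon e^t$.

\subsection{The angle function and its evolution}

At a given point choose orthonormal bases $\{u_j\}$ of $TM$ and $\{v_j\}$ of $f^*TN$ such that $df(u_j)=\lambda_jv_j$ for $j\le\ell$ and $df(u_j)=0$ for $j>\ell$, where $\lambda_1\ge\dots\ge\lambda_\ell\ge0$. Put $\lambda_j=0$ for $j>\ell$, and
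$$\theta_j=\arctan\lambda_j,\qquad\theta=\theta_1+\theta_2\in[0,\pi).$$
The function $\theta$ is continuous, and
\begin{equation}\label{e-cos}
1-\lambda_1\lambda_2=\frac{\cos\theta}{\cos\theta_1\cos\theta_2}.
\end{equation}
So $f$ is area non-increasing if and only if $\theta\le\pi/2$, and strictly area decreasing if and only if $\theta<\pi/2$.

Let $K^g_{jk}$ and $K^h_{jk}$ be the sectional curvatures of $u_j\wedge u_k$ and $v_j\wedge v_k$. They are taken to be zero if $j=k$ or if an index exceeds the dimension. The next lemma is local, so $M$ and $N$ need not be compact.

\begin{lma}\label{l-key}
Along any smooth solution of \eqref{e-flow},
$$L\theta\le-\cK+4|\nabla df|^2(\lambda_1\lambda_2-1)^+,$$
where
$$\cK=\sum_{a=1}^2\frac{\lambda_a}{1+\lambda_a^2}\sum_{k=1}^m\frac{K^g_{ak}-\lambda_k^2K^h_{ak}}{1+\lambda_k^2}.$$
\end{lma}

\begin{proof}
\emph{Step 1: the equation for $df$.} Let $P=df$ and $P_j=\nabla_jP$. Differentiating \eqref{e-flow} in a direction $X$ and using the Ricci identity, we get
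\begin{gather*}
(LP)X=(\nabla_X\eta^{jk})P_j\p_k+\cR X,\\
\cR X=\eta^{jk}\big(R^h(PX,P\p_j)P\p_k-PR^g(X,\p_j)\p_k\big).
\end{gather*}
Since $\nabla df$ is symmetric, $\nabla_X\eta_{jk}=\la P_jX,P\p_k\ra+\la P\p_j,P_kX\ra$. The two terms contribute equally, and so
\begin{equation}\label{e-P}
LP=-2\eta^{jk}P_j(I+P^*P)^{-1}P^*P_k+\cR .
\end{equation}
For a linear map $A:TM\to f^*TN$, define a self-adjoint endomorphism of $TM\oplus f^*TN$ by $\widehat A(X,Y)=(A^*Y,AX)$. Put $W=\widehat P$. Fix a point $p$ of space-time and an $\eta$-orthonormal basis $\{e_k\}$ there, and put $B^k=\nabla_{e_k}W$. Multiplying out the blocks shows that \eqref{e-P} is equivalent to
\begin{equation}\label{e-W}
LW=-2\sum_kB^k\,W(I+W^2)^{-1}B^k+\widehat\cR .
\end{equation}

At $p$, the map $W$ has an orthonormal eigenbasis $\{w_b\}$ with eigenvalues $\mu_b$. It consists of the vectors $(u_j,\pm v_j)/\sqrt2$, $j\le\ell$, with eigenvalues $\pm\lambda_j$, together with vectors in the kernel. We number it so that $w_a=(u_a,v_a)/\sqrt2$ and $\mu_a=\lambda_a$ for $a=1,2$. Write $B^k_{ab}=\la B^kw_a,w_b\ra$. Each $B^k$ has the form $\widehat A$, so
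\begin{equation}\label{e-zero}
B^k_{ab}=0\qquad\text{if }w_b=(u_a,-v_a)/\sqrt2 .
\end{equation}
Also $\widehat\cR_{aa}=\la\cR u_a,v_a\ra$, and therefore $\sum_{a\le2}\widehat\cR_{aa}/(1+\mu_a^2)=-\cK$.

\emph{Step 2: a barrier.} Extend $w_1,w_2$ to smooth sections $\xi_1,\xi_2$ near $p$ with
$$\nabla_{e_k}\xi_a=\sum_{b\ge3}s^k_{ab}w_b\qquad\text{at }p,$$
where the numbers $s^k_{ab}$ will be chosen in Step 3. Let $\nu_1\ge\nu_2$ be the eigenvalues of the quadratic form of $W$ restricted to the plane spanned by $\xi_1,\xi_2$. By the min-max principle $\nu_a\le\lambda_a$. Hence
$$\psi:=\arctan\nu_1+\arctan\nu_2\le\theta,\qquad\psi(p)=\theta(p).$$
Consider the complex $2\times2$ matrix $Z_{ab}=\la\xi_a,\xi_b\ra+\ii\la W\xi_a,\xi_b\ra$. Its determinant is a positive multiple of $(1+\ii\nu_1)(1+\ii\nu_2)$. So $\psi$ is a branch of $\im\log\det Z$. In particular $\psi$ is smooth, and at $p$
$$L\psi=\im\tr(Z^{-1}LZ)+\sum_k\im\tr\big((Z^{-1}\nabla_{e_k}Z)^2\big).$$
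At $p$ we have $Z=\diag(1+\ii\mu_1,1+\ii\mu_2)$, $\nabla_{e_k}Z_{ab}=\ii B^k_{ab}$, and
\begin{align*}
LZ_{aa}={}&\ii(LW)_{aa}+2(1+\ii\mu_a)\la L\xi_a,w_a\ra\\
&-\sum_k\sum_{b\ge3}\Big(4\ii B^k_{ab}s^k_{ab}+2(1+\ii\mu_b)(s^k_{ab})^2\Big).
\end{align*}
The term containing $L\xi_a$ is real after division by $Z_{aa}$, so it drops out. Moreover,
$$\im\tr\big((Z^{-1}\nabla_{e_k}Z)^2\big)=\sum_{a,b\le2}\frac{2\mu_b\,(B^k_{ab})^2}{(1+\mu_a^2)(1+\mu_b^2)},$$
while by \eqref{e-W}
$$(LW)_{aa}=-\sum_{k}\sum_{b\ge1}\frac{2\mu_b}{1+\mu_b^2}(B^k_{ab})^2+\widehat\cR_{aa}.$$
The terms with $b\le2$ cancel, and we are left with
\begin{equation}\label{e-psi}
L\psi=-\cK-\sum_k\sum_{a\le2<b}\frac{2q^k_{ab}}{1+\mu_a^2},
\end{equation}
where
$$q^k_{ab}=\frac{\mu_b}{1+\mu_b^2}(B^k_{ab})^2+2B^k_{ab}s^k_{ab}-(\mu_a-\mu_b)(s^k_{ab})^2 .$$

\emph{Step 3: the choice of $s^k_{ab}$.} If $\mu_b\ge0$, take $s^k_{ab}=0$, so that $q^k_{ab}\ge0$. Otherwise $w_b=(u_j,-v_j)/\sqrt2$ and $\mu_b=-\lambda_j$ for some $j$. Then take $s^k_{ab}=\lambda_jB^k_{ab}/(1+\lambda_j^2)$, which gives
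$$q^k_{ab}=\frac{\lambda_j(1-\lambda_a\lambda_j)}{(1+\lambda_j^2)^2}(B^k_{ab})^2 .$$
If $j=a$ this vanishes by \eqref{e-zero}, and if $j\ne a$ then $\lambda_a\lambda_j\le\lambda_1\lambda_2$. In all cases $q^k_{ab}\ge-(\lambda_1\lambda_2-1)^+(B^k_{ab})^2$. Since $\eta\ge g$, we have $\sum_k|B^k|^2\le2|\nabla df|^2$. The lemma now follows from \eqref{e-psi}.
\end{proof}

\subsection{Long-time existence}

Let $Q_R=B_R(0)\times(-R^2,0]\subset\R^m\times\R$. We recall the Harnack inequality of Krylov-Safonov \cite{KS}; see also \cite[Chapter VII]{Li}. If $\delta I\le(a^{jk})\le I$ with $\delta>0$, and $\varphi\ge0$ is a smooth solution of $\p_t\varphi=a^{jk}\p_j\p_k\varphi$ on $Q_R$, then
\begin{equation}\label{e-harnack}
\varphi(0,-R^2/2)\le C(m,\delta)\inf_{Q_{R/2}}\varphi .
\end{equation}

\begin{lma}\label{l-liouville}
Let $f:\R^m\times(-\infty,0]\to\R^n$ be a smooth solution of \eqref{e-flow} for the Euclidean metrics, with $\sup\theta<\pi/2$. Then $df$ is constant.
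\end{lma}

\begin{proof}
For $m$-planes $E,E'\subset\R^{m+n}$, let $d(E,E')$ be the sum of their two largest principal angles. This is a continuous function of the pair, and it vanishes only if $E=E'$. If $d(E,E')<\pi/2$, then $E'$ is the graph of a linear map $E\to E^\perp$, and the principal angles are the arctangents of its singular values.

Let $\gamma(x,t)$ be the graph of $df_t$ at $x$, and let $G$ be the closure of the image of $\gamma$ in the Grassmannian. The function
$$r(E)=\max_{E'\in G}d(E',E)$$
is continuous. Call $E$ \emph{admissible} if $r(E)<\pi/2$. The plane $E_0=\R^m\times\{0\}$ is admissible, because $\theta=d(\gamma,E_0)$. Since $\lambda_1\le\tan r(E_0)$, the operator $L=\p_t-\eta^{jk}\p_j\p_k$ is uniformly parabolic.

\emph{Step 1: $L\,d(\gamma,E)\le0$ for every admissible $E$.} Apply to $(x,f)$ a rotation of $\R^{m+n}$ which takes $E$ to $E_0$, and call the result $(\tilde x,\tilde f)$. As $d(\gamma,E)<\pi/2$, the functions $(\tilde x,t)$ are local coordinates near each point. From $Lx=0$ and $Lf=0$ we get $L\tilde x=0$ and $L\tilde f=0$. By the chain rule, the first identity shows that $L=\p_t-\tilde\eta^{jk}\tilde\p_j\tilde\p_k$ in the new coordinates, where $\tilde\eta_{jk}=\delta_{jk}+\la\tilde\p_j\tilde f,\tilde\p_k\tilde f\ra$ are the new components of $\eta$. The second identity then says that $\tilde f$ solves \eqref{e-flow}, with the same operator $L$. Its angle function is $d(\gamma,E)<\pi/2$, so Lemma \ref{l-key} gives the claim.

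\emph{Step 2: there is $E_*\in G$ such that $r(E)=d(E_*,E)$ for all admissible $E$.} Let $F_1,\dots,F_q$ be admissible, and put $\rho_j=r(F_j)-d(\gamma,F_j)$, so that $\inf\rho_j=0$. Solve $L\varphi_j=0$ on $Q_R$ with $\varphi_j=\rho_j$ on the parabolic boundary. By Step 1 and comparison, $0\le\varphi_j\le\rho_j$. The minimum principle for $\sum_j\varphi_j$ and \eqref{e-harnack} give
$$\inf\sum_j\rho_j\le\sum_j\varphi_j(0,-R^2/2)\le C\sum_j\inf_{Q_{R/2}}\rho_j .$$
The right side tends to $0$ as $R\to\infty$. Hence the functions $d(\cdot,F_j)$ attain their maxima over $G$ at a common point. Since $G$ is compact, the claim follows from the finite intersection property.

\emph{Step 3: moving $E_0$ to $E_*$.} The plane $E_*$ is the graph over $E_0$ of a linear map, with singular value decomposition $u_j\mapsto\tan(\alpha_j)v_j$. For $0\le s\le1$ let $E_s$ be the graph of $u_j\mapsto\tan(s\alpha_j)v_j$. The principal angles between $E_s$ and $E_*$ are $(1-s)\alpha_j$. So whenever $E_s$ is admissible, Step 2 gives
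$$r(E_s)=d(E_*,E_s)=(1-s)\,r(E_0).$$
Thus the continuous function $r(E_s)$ takes no value strictly between $r(E_0)$ and $\pi/2$. It follows that every $E_s$ is admissible. Taking $s=1$ we find $r(E_*)=0$, that is, $\gamma\equiv E_*$.
\end{proof}

\begin{thm}\label{t-long}
Let $M,N$ be compact and let $f$ be a maximal solution of \eqref{e-flow} on $[0,T)$. If $\sup_{M\times[t_1,T)}\theta<\pi/2$ for some $t_1<T$, then $T=\infty$.
\end{thm}

\begin{proof}
We first recall why bounds on $df$ and $\nabla df$ give interior bounds on all derivatives. By \eqref{e-flow} they bound $\p_tf$. So in coordinates $df$ is Lipschitz in $x$ and, by interpolation, $\frac12$-H\"older in $t$. Each component of \eqref{e-local} is then a scalar, uniformly parabolic, linear equation with H\"older coefficients and right side. The Schauder estimates \cite[Chapter IV]{Li} can now be iterated.

Suppose $T<\infty$. By assumption $df$ is bounded, so $\nabla df$ must be unbounded, as otherwise the solution would extend past $T$. Choose $x_j\in M$ and $t_j\to T$ such that
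$$\Lambda_j:=|\nabla df|(x_j,t_j)=\max_{M\times[t_1,t_j]}|\nabla df|\to\infty .$$
Replace $g,h,t$ by $\Lambda_j^2g$, $\Lambda_j^2h$, $\Lambda_j^2(t-t_j)$. This preserves \eqref{e-flow} and the singular values. After rescaling, $|\nabla df|\le1$ on $M\times[-\Lambda_j^2(t_j-t_1),0]$, with equality at $(x_j,0)$.

In normal coordinates centered at $x_j$ and $f(x_j,t_j)$, the rescaled metrics converge smoothly to the Euclidean ones on compact sets. By the first paragraph, a subsequence of the rescaled maps converges smoothly on compact sets to a solution $\R^m\times(-\infty,0]\to\R^n$. The limit has $\sup\theta<\pi/2$ and $|\nabla df|(0,0)=1$, which contradicts Lemma \ref{l-liouville}.
\end{proof}

\section{Proof of the main theorem}

From now on $M$, $N$ and $f_0$ are as in Theorem \ref{t-main}, and $f$ is the maximal solution of \eqref{e-flow} starting from $f_0$.

\subsection{The curvature terms}

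\begin{lma}\label{l-curv}
There is $c>0$, depending only on $M$ and $N$, such that
\begin{equation}\label{e-below}
L\theta\le-c\,(\sin2\theta+\sin2\theta_1\cos2\theta_\ell)\qquad\text{where }\theta\le\pi/2,
\end{equation}
and both terms in the parentheses are nonnegative there. For each $T'<T$ there is $C>0$ such that, for $t\le T'$,
\begin{equation}\label{e-above}
L\theta\le C(\theta-\pi/2)\qquad\text{where }\theta>\pi/2 .
\end{equation}
\end{lma}

\begin{proof}
In terms of the angles, $4\cK=I_1\sin2\theta_1+I_2\sin2\theta_2$, where
$$I_a=\sum_{k=1}^\ell\Big(K^g_{ak}(1+\cos2\theta_k)-K^h_{ak}(1-\cos2\theta_k)\Big)+2\sum_{k=\ell+1}^mK^g_{ak}.$$
We claim that
\begin{equation}\label{e-I}
I_a\ge\sum_{k\le\ell,\ k\ne a}c_{ak}\cos2\theta_k,
\end{equation}
with uniformly bounded coefficients $c_{ak}\ge4c>0$ such that $c_{12}=c_{21}$.

Under (A), take $c_{ak}=K^g_{ak}+K^h_{ak}\ge\kappa_M+\kappa_N$. The difference of the two sides of \eqref{e-I} is
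$$\Ric^g(u_a,u_a)-\Ric^h(v_a,v_a)+\sum_{k=\ell+1}^mK^g_{ak}+\sum_{k=\ell+1}^nK^h_{ak}\ge0 .$$
Under (B), increase $\tau_N$ until $(\ell-1)\tau_N=(2(m-\ell)+\ell-1)\kappa_M$. For $k\neq a$, bound $K^g_{ak}$ below by $\kappa_M$ and $K^h_{ak}$ above by $\tau_N$. The constant terms cancel, and \eqref{e-I} holds with $c_{ak}=\kappa_M+\tau_N>0$.

Since $\sin2\theta_a\ge0$, inequality \eqref{e-I} and the addition formula for the sine give
$$4\cK\ge c_{12}\sin2\theta+\sum_{k=3}^\ell(c_{1k}\sin2\theta_1+c_{2k}\sin2\theta_2)\cos2\theta_k .$$
For $k\ge3$ we have $2\theta_k\le\theta$, so $\cos2\theta_k\ge\cos\theta$. If $\theta\le\pi/2$, every term on the right is therefore nonnegative, and Lemma \ref{l-key} gives \eqref{e-below}. If $\theta>\pi/2$ and $t\le T'$, then $\sin2\theta$, $\cos\theta$ and, by \eqref{e-cos}, $1-\lambda_1\lambda_2$ are all at least $-C'(\theta-\pi/2)$ for some constant $C'$. As $\nabla df$ is bounded for $t\le T'$, Lemma \ref{l-key} gives \eqref{e-above}.
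\end{proof}

\subsection{Monotonicity and rigidity}

\begin{thm}\label{t-flow}
Under the assumptions of Theorem \ref{t-main}, the following hold.
\begin{enumerate}
\item[(i)] The map $f_t$ is area non-increasing for all $t\in[0,T)$.
\item[(ii)] Suppose $\lambda_1\lambda_2<1$ at some point $(x_0,t_0)\in M\times[0,T)$. Then $f_t$ is strictly area decreasing for $t>t_0$, $T=\infty$, and $\max_M|df_t|$ decays exponentially. In particular $f_0$ is homotopically trivial.
\item[(iii)] If there is no such point, then $\lambda_1=\dots=\lambda_\ell=1$ everywhere.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Fix $T'<T$ and $\varepsilon>0$. Initially $\theta<\pi/2+\varepsilon e^{2Ct}$. At a first point of contact with $t\le T'$, \eqref{e-above} would give $2C\varepsilon e^{2Ct}\le C\varepsilon e^{2Ct}$, which is false. Letting $\varepsilon\to0$, we get $\theta\le\pi/2$. Hence \eqref{e-below} holds for all $t>0$, and in particular $L\theta\le0$.

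(ii) Solve $L\varphi=0$ on $M\times(t_0,T)$ with $\varphi=\theta$ at $t=t_0$. These initial values are at most $\pi/2$ and not identically $\pi/2$. By comparison and the strong maximum principle, $\theta\le\varphi<\pi/2$ for $t>t_0$.

Fix $t_1\in(t_0,T)$ and $A>\max_M\tan\theta(\cdot,t_1)$, and let
$$y(t)=\arctan\big(Ae^{-c(t-t_1)}\big),\qquad\text{so that}\qquad y'=-\frac c2\sin2y .$$
At a first point of contact of $\theta$ with $y$ after time $t_1$, \eqref{e-below} would give $y'\le-c\sin2y$, which is false. Therefore
$$\lambda_1\le\tan\theta\le Ae^{-c(t-t_1)}\qquad\text{on }M\times[t_1,T).$$
By Theorem \ref{t-long}, $T=\infty$. For large $t$ the image of $f_t$ lies in a ball of radius less than the injectivity radius of $N$. So $f_t$, and with it $f_0$, is homotopically trivial.

(iii) In this case $\theta\equiv\pi/2$. Testing \eqref{e-below} with the constant function $\pi/2$ gives $\sin2\theta_1\cos2\theta_\ell\le0$ for $t>0$. Since $\pi/4\le\theta_1<\pi/2$, it follows that $\theta_\ell\ge\pi/4$. Together with $\theta_1+\theta_2=\pi/2$, this forces $\theta_1=\dots=\theta_\ell=\pi/4$. By continuity the same is true at $t=0$.
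\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
If $f_0$ is not homotopically trivial, then Theorem \ref{t-flow} shows that $df_0$ has $\ell$ singular values equal to $1$ at every point. This says precisely that $f_0$ is a Riemannian submersion if $m>n$, a local isometry if $m=n$, and an isometric immersion if $m<n$.
\end{proof}

\begin{rem}
The assumptions $\ell\ge3$ and $c>0$ are needed only for the decay in (ii) and for (iii). Suppose that $\ell\ge2$ and that the strict inequality in (A) or (B) is replaced by a weak one. The same proof gives (i) and $L\theta\le0$, so $\max_M\theta$ is non-increasing. If $\lambda_1\lambda_2<1$ at one point, the flow is still strictly area decreasing at later times and exists for all time.
\end{rem}

As in \cite{LTW}, one obtains the following answer to a question of Tsai-Tsui-Wang.

\begin{cor}
For $n\ge2$, a smooth area non-increasing self map of $\mathbb{CP}^n$ with the Fubini-Study metric is homotopically trivial or an isometry.
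\end{cor}

\begin{proof}
The metric is Einstein with positive sectional curvature, so (A) holds. A local isometry of $\mathbb{CP}^n$ to itself is a covering map, and hence an isometry because $\mathbb{CP}^n$ is simply connected.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

\bibitem{HJW} S. Hildebrandt, J. Jost and K.-O. Widman, \emph{Harmonic mappings and minimal submanifolds}, Invent. Math. \textbf{62} (1980), 269--298.

\bibitem{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{JX} J. Jost and Y. L. Xin, \emph{Bernstein type theorems for higher codimension}, Calc. Var. Partial Differential Equations \textbf{9} (1999), 277--296.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR-Izv. \textbf{16} (1981), 151--164.

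\bibitem{LM} G. Larotonda and M. Miglioli, \emph{Convexity of sums of eigenvalues of a segment of unitaries}, arXiv:2408.16906.

\bibitem{LL} K.-W. Lee and Y.-I. Lee, \emph{Mean curvature flow of the graphs of maps between compact manifolds}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5745--5759.

\bibitem{LTW} M.-C. Lee, L.-F. Tam and J. Wan, \emph{Rigidity of area non-increasing maps}, arXiv:2312.10940.

\bibitem{LW} M.-C. Lee and J. Wan, \emph{Rigidity of contracting map using harmonic map heat flow}, arXiv:2306.12258.

\bibitem{Li} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{NY} T. A. Nguyen and Y. Yuan, \emph{A priori estimates for Lagrangian mean curvature flows}, Int. Math. Res. Not. IMRN (2011), 4376--4383.

\bibitem{QX} H. Qiu and Y. L. Xin, \emph{Curvature estimates of ancient solutions to the mean curvature flow of higher codimension with convex Gauss image}, arXiv:2311.12400.

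\bibitem{SS} A. Savas-Halilaj and K. Smoczyk, \emph{Homotopy of area decreasing maps by mean curvature flow}, Adv. Math. \textbf{255} (2014), 455--473.

\bibitem{Ta} M. E. Taylor, \emph{Partial differential equations III: Nonlinear equations}, 2nd ed., Springer, 2011.

\bibitem{TTW} C.-J. Tsai, M.-P. Tsui and M.-T. Wang, \emph{A new monotone quantity in mean curvature flow implying sharp homotopic criteria}, arXiv:2301.09222.

\bibitem{TTW2} C.-J. Tsai, M.-P. Tsui and M.-T. Wang, \emph{Mean curvature flows of two-convex Lagrangians}, arXiv:2302.02512.

\bibitem{TW} M.-P. Tsui and M.-T. Wang, \emph{Mean curvature flows and isotopy of maps between spheres}, Comm. Pure Appl. Math. \textbf{57} (2004), 1110--1126.

\bibitem{W02} M.-T. Wang, \emph{Long-time existence and convergence of graphic mean curvature flow in arbitrary codimension}, Invent. Math. \textbf{148} (2002), 525--543.

\bibitem{W03} M.-T. Wang, \emph{Gauss maps of the mean curvature flow}, Math. Res. Lett. \textbf{10} (2003), 287--299.

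\bibitem{Wh} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. (2) \textbf{161} (2005), 1487--1519.

\end{thebibliography}

\end{document}
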